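# Integration in finite terms for nested special functions, and the stability problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that integration in finite terms is decidable for all functions built by algebraic operations, integration, and composition with arbitrary D-finite functions and Weierstrass functions. There is no restriction on the orders of the differential equations, the depth of nesting, or the algebraic extensions. We also prove that a function in any tower of strongly normal extensions is D-finite exactly when its iterated integrals generate a field of finite transcendence degree. Together these results solve Chen's stability problem: an elementary function whose iterated integrals are all elementary is D-finite, and one can decide whether a given function has this property.

## 1. Introduction

### 1.1 Results

Let $C$ be an algebraically closed field of characteristic zero. A **tower** is a chain
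$$C=K_0\subset K_1\subset\dots\subset K_m=K$$
of algebraically closed differential fields with constants $C$, where $K_{j+1}$ is the algebraic closure of a strongly normal extension $E_j$ of $K_j$. For example, $E_j$ may be any Picard–Vessiot extension.

The tower is **special** if each $E_j$ is generated over $K_j$, as a differential field, in one of four ways:

- **(P)** by $t$ with $t'\in K_j$;
- **(E)** by $t$ with $t'/t\in K_j$;
- **(W)** by $t$ with $(t')^2=a^2(4t^3-g_2t-g_3)$, where $a\in K_j$, $g_2,g_3\in C$ and $g_2^3\ne27g_3^2$;
- **(S)** by the entries of an invertible matrix $U$ with $U'=z'A(z)U$, where $z\in K_j\setminus C$ and $A\in M_r(C(Z))$.

A function is *D-finite* if it satisfies a nontrivial homogeneous linear differential equation with rational function coefficients. Step (S) substitutes any previously constructed function into any D-finite function. So special towers contain all elementary and Liouvillian functions, and all nested expressions in Bessel, Airy, ${}_pF_q$, Heun and elliptic functions.

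In algorithmic statements, $C$ is the algebraic closure of an explicitly given finitely generated field. The field $K$ is given as the algebraic closure of a differential field presented by generators, relations and derivatives, as is usual for the Risch algorithm. Section 10 constructs such presentations for steps (P), (E) and (S).

**Theorem A.** *There is an algorithm which, given a special tower $K$, a finitely generated differential field $C\subset F\subset K$, and $a,f_1,\dots,f_m\in F$, computes:*

1. *a basis of the space of $c\in C^m$ for which $\sum c_if_i$ has an elementary integral over $F$, together with the integrals;*
2. *a basis of the space of $(y,c)\in F\times C^m$ with $y'+ay=\sum c_if_i$.*

**Theorem B.** *Let $K$ be any tower containing $x$ with $x'=1$, and let $f\in K$. The following are equivalent:*

- (a) *$f$ is D-finite over $C(x)$;*
- (b) *the space $\{P\in C[x]:Pf\in\partial K\}$ is infinite-dimensional;*
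- (c) *the iterated integrals of $f$ generate a field of finite transcendence degree.*

*If $x^nf$ has an elementary integral over $K$ for infinitely many $n$, then $f$ is D-finite.*

Following Sahu, Seiß and Srinivasan [SSS], call $f$ *$n$-integrable in $F$* if $f\in\partial^nF$. Call it *elementary $n$-integrable* if it is $n$-integrable in some elementary extension of $F$. If this holds for all $n$, then $f$ is called *stable*, in the corresponding sense.

**Theorem C.** *In the setting of Theorem A, suppose $x,f\in F$. One can compute the supremum in $\mathbb N\cup\{\infty\}$ of the $n$ for which $f$ is $n$-integrable in $F$, and likewise for elementary $n$-integrability. If either supremum is infinite, then $f$ is D-finite.*

Theorem B fails for general differentially algebraic functions. For Lambert's function, defined by $x=We^W$, the form
$$x^nW\,dx=W^{n+1}(1+W)e^{(n+1)W}dW$$
has a primitive in $C(x,W)$ for every $n\ge0$. Yet $W$ is not D-finite, because $W^{(n)}$ has a pole of order $2n-1$ along $W=-1$ for $n\geq1$.

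### 1.2 Previous work

**Integration.** The elementary case is due to Risch [Ri], with the algebraic and mixed cases developed by Davenport, Trager and Bronstein (see [Br]). The main extensions are these.

- Singer, Saunders and Caviness [SSC] treated purely transcendental Liouvillian fields. A complete reduction for these fields was given in 2026 [CDG].
- Singer [Si] solved linear differential equations in elementary fields and in algebraic extensions of purely transcendental Liouvillian fields.
- Raab [Ra] treated towers of transcendental monomials subject to technical conditions. These include many functions satisfying second-order equations.
- Holonomic methods [Chy] allow any order, but seek the integral in the module generated by a D-finite integrand. They do not cover general quotients, radicals or compositions.
- Reduction algorithms for Weierstrass-like extensions appeared in 2026 [CKL].

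To my knowledge, Theorem A is new already for rational expressions in D-finite functions of arbitrary order, with no nesting.

**Stability.** Chen [Ch, Problems 2.5 and 3.6] asked for a decision procedure for stability in a differential field, and for stability of elementary functions. He settled three families of elementary functions. The D-finite setting is studied further in [CFGL]. The paper [SSS] proves a Liouville theorem for iterated integrals and determines the stable elements of $C(x,e^x)$, $C(x,\log x)$ and $C(x^{1/n})$. Theorem C solves Chen's problem for all elementary functions, and for all finitely generated differential subfields of special towers that contain $x$.

### 1.3 Method and scope

The proof has two main ideas.

First, a strongly normal extension is Liouvillian over the function field of a projective variety $G/B$, and this variety has no invariant divisor. Degree bounds on it therefore follow from indicial equations. For $G=\mathrm{SL}_2$ this is the Riccati generator used in [Ra].

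Second, descending through a tower produces auxiliary linear equations that must be factored. A rigidity theorem of Ax–Schanuel type (compare [BCFN]) shows that their non-solvable parts always come from finitely many equations on curves. This makes their factorizations certifiable.

The local analysis at primitive and exponential steps follows ideas of [Si]. The use of heights follows Compoint and Singer [CS].

The algorithms use exhaustive searches, and no efficiency is claimed. I do not prove Theorem A for towers that are not special.

## 2. Conventions

A *module* is a finite-dimensional differential module $M$. We write $M^\partial$ for the kernel of $\partial$, $k_M$ for its Picard–Vessiot extension over $k$, and $\operatorname{Gal}(M)$ for its Galois group. A module is *triangular* if its composition factors have rank one. The module of an operator $L\in k[\partial]$ is $k[\partial]/k[\partial]L$.

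We use the following standard facts.

**(G1)** ([PS], [Ka].) Over an algebraically closed field, $\operatorname{Gal}(M)$ is connected, and it is solvable exactly when $M$ is triangular. Extending the differential field replaces the group by a closed subgroup, after base change if the constants grow. Extending only the constants preserves the group. Passing to the algebraic closure gives its identity component.

**(G2)** ([Ko, Ch. VI].) A strongly normal extension of an algebraically closed field $k$ has a connected algebraic group $G$ over $C$ as its Galois group. It has the form $k(g)$, where $g$ is a generic point of $G$ whose logarithmic derivative lies in $\operatorname{Lie}(G)\otimes k$. The group acts by right translation. The Picard–Vessiot extensions are the strongly normal extensions with linear group. Composita and base changes without new constants remain strongly normal. Steps (P), (E) and (W) have commutative groups.

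**(G3)** (Goursat's lemma.) Let $\Delta$ be a closed subgroup of a finite product of simple adjoint groups that surjects onto each factor. Then $\Delta$ projects isomorphically onto a subproduct. Consequently $\Delta$ is connected and semisimple, and a normal subgroup of $\Delta$ that surjects onto each factor equals $\Delta$.

We freely use effective algebra and algebraic geometry over finitely generated fields and their algebraic closures. To find an object *by search* means to enumerate finite candidates and test each one, when a successful candidate is known to exist.

## 3. Refining a tower

Let $k$ be algebraically closed. A **link** is a differential extension $F/k$ without new constants, of one of three kinds:

- *primitive:* $F=k(t)$, with $t$ transcendental and $t'\in k$;
- *exponential:* $F=k(t)$, with $t$ transcendental and $t'/t\in k$;
- *projective:* $F=k(Y)$, with $Y$ smooth and projective of positive dimension, where the coordinate ring of each nonempty affine open set is $\partial$-stable and simple.

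Here *simple* means having no nonzero proper differential ideal. In the first two cases, the Picard–Vessiot rings $k[t]$ and $k[t,t^{-1}]$ respectively are simple.

**Lemma 3.1.** *Each step $K_j\subset K_{j+1}$ is obtained by successively taking links and algebraic closures. Only the first of these links can be projective.*

*Proof.* Write $k=K_j$ and $E=E_j=k(g)$ as in (G2). Let $B$ be a Borel subgroup of the largest connected linear subgroup of $G$. Then $Y=G/B$ is projective and $E^B=k(Y)$. The extension $E/E^B$ is Picard–Vessiot with group $B$. By the Lie–Kolchin theorem, $K_{j+1}$ is reached from $\overline{k(Y)}$ by primitive and exponential links.

It remains to check that $k(Y)/k$ is a projective link when $Y$ is not a point. On $G_k$, the derivation is the sum of the coefficientwise derivation and a right-invariant vector field. So it preserves the structure sheaves of $G_k$ and $Y_k$.

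Suppose an affine open set of $Y_k$ carries a nonzero proper differential ideal. Taking the closure of its zero set and then the inverse image gives a nonempty proper invariant closed subset $Z\subset G_k$. Extend scalars to $E$. Left translation by $g^{-1}$ transforms $\partial$ into the coefficientwise derivation on $G_E$, whose stable ideals are defined over $C$. Hence $g^{-1}Z_E$ contains some $\sigma\in G(C)$. Then $Z$ contains the generic point $g\sigma$, a contradiction. ∎

Thus a tower has a **refined chain**
$$C=k_0\subset k_1\subset\dots\subset k_n=K,\qquad k_{i+1}=\overline{F_i},$$
where each $F_i/k_i$ is a link. The fields $K_j$ occur among the $k_i$.

## 4. The logarithmic part

A **model** of a differential field $F$ is a smooth, finitely generated, $\partial$-stable, simple $C$-algebra with fraction field $F$. Inverting a nonzero element of a model gives a model. So a model can be enlarged to contain any given finite subset of $F$.

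**Lemma 4.1.** *Every finitely generated differential field $C\subset F\subset K$ in a tower has a model. It can be computed from a refined chain.*

*Proof.* If a field has a model $R$, so does every finite extension. Indeed, adjoin a primitive element and localize until the ring is étale over $R$. The derivation extends to this ring, and every nonzero ideal meets $R\setminus\{0\}$.

We show by induction that $k_i$ is the algebraic closure of a field with a model. The field $F_i$ is the fraction field of a simple algebra $A=k_i[a_1,\dots,a_s]$. Choose a model $R$ with $\overline{\operatorname{Frac}R}=k_i$, large enough that $R_1=R[a_1,\dots,a_s]$ is $\partial$-stable.

The ring $A$ is integral over $\operatorname{Frac}(R)[a_1,\dots,a_s]$, so the latter is simple by lying over. Every nonzero differential ideal of $R_1$ therefore meets $R\setminus\{0\}$, and so contains $1$. A smooth localization of $R_1$ completes the induction.

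Now choose a smooth, finitely generated, $\partial$-stable algebra $A$ with fraction field $F$. By the above, $A$ lies in a model $R$ of a larger field. By Chevalley's theorem, there is $0\ne a\in A$ such that $\operatorname{Spec}R[1/a]\to\operatorname{Spec}A[1/a]$ is surjective. A proper differential ideal of $A[1/a]$ then generates a proper differential ideal of $R[1/a]$, so it is zero. Thus $A[1/a]$ is a model. All these constructions are effective. ∎

**Lemma 4.2.** *For a model $R$, the group $R^\times/C^\times$ is finitely generated. One can compute units $u_1,\dots,u_s$ generating a subgroup of finite index.*

*Proof.* Resolution of singularities, which is effective, gives a smooth projective compactification $X$ of $\operatorname{Spec}R$ with boundary divisors $D_1,\dots,D_m$. Then
$$R^\times/C^\times\cong\Lambda:=\{n\in\mathbb Z^m:\textstyle\sum n_jD_j\sim0\}.$$
Enumerating units gives lower bounds for $\operatorname{rank}\Lambda$ that are eventually sharp. It suffices to enumerate upper bounds that are eventually sharp.

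Take finitely many smooth projective curves $\Gamma_a$ mapping to $X$. Let $\Lambda_0\subset\mathbb Z^m$ be the lattice of boundary divisors of degree zero on every $\Gamma_a$. Restriction gives
$$\rho:\Lambda_0\to\prod_a\operatorname{Jac}(\Gamma_a),\qquad \Lambda\subset\ker\rho.$$
For a suitable family, $\Lambda$ has finite index in $\ker\rho$. To see this, take curves spanning all curve classes modulo numerical equivalence, together with a smooth complete intersection curve $\Gamma$. A numerically trivial divisor has a multiple in $\operatorname{Pic}^0X$, and $\operatorname{Pic}^0X\to\operatorname{Jac}\Gamma$ has finite kernel.

We therefore need eventually sharp lower bounds for $\operatorname{rank}\rho(\Lambda_0)$. Specializing the curves and divisors to a number field, with good reduction, cannot increase this rank. Some specialization preserves it, by Néron's specialization theorem [La, Ch. 9]. Over a number field, the Néron–Tate pairing is computable to any precision, since Tate's limit has an effective error bound. So independence of points can be verified by showing that a Gram determinant is nonzero.

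Run through all families, specializations and precisions until the upper and lower bounds agree. ∎

**Proposition 4.3.** *Let $R$ be a model of $F$, let $u_1,\dots,u_s$ be as above, and let $f\in R$.*

1. *$f$ has an elementary integral over $F$ if and only if $f\in\partial F+\sum_j C\,u_j'/u_j$.*
2. *$f=u'/u$ for some $u\in\overline F^\times$ if and only if $f\in\sum_j\mathbb Q\,u_j'/u_j$.*

*Proof.* Both conditions are clearly sufficient.

(1) Liouville's theorem [Ro] gives $f=h'+\sum c_iw_i'/w_i$ with $h\in F$, $w_i\in F^\times$ and $c_i\in C$. We may take the $c_i$ linearly independent over $\mathbb Q$.

Let $\pi$ be a uniformizer at a height-one prime of $R$. Since $R$ is simple, $\pi'$ is a unit there. A pole of $h$ would give $h'$ a pole of order at least two, which the other terms cannot cancel. So $h$ is regular there. Comparing simple poles gives $\sum c_i\operatorname{ord}_\pi(w_i)=0$, so every order is zero. Since $R$ is normal, each $w_i$ is a unit.

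(2) Let $w$ be the norm of $u$ from $F(u)$ to $F$. Then $w'/w=[F(u):F]f\in R$. The same argument shows that $w$ is a unit. ∎

## 5. Bounding poles

**Proposition 5.1.** *Let $F/k$ be a link, $M$ a module over $F$, and $V\subset M$ a finite-dimensional $k$-subspace. Then $\partial^{-1}(V)$ lies in a finite-dimensional $k$-subspace of $M$.*

*Proof.* By the cyclic vector lemma, put the system in companion form. Derivatives of bounded order of the elements of a finite-dimensional $k$-space lie in another such space. So it suffices to bound $\{y\in F:Ly\in V\}$, where $0\ne L=\sum a_j\partial^j\in F[\partial]$ and $V\subset F$ is finite-dimensional over $k$.

View $F$ as the function field of $Y$ or of $\mathbb P^1$. For each prime divisor $D$, with valuation $v$, we will find a finite set $Z_D\subset\mathbb Z$ and an integer $N_D$ such that
$$v(Ly)\le v(y)+N_D\quad\text{whenever }y\ne0\text{ and }v(y)\notin Z_D.\tag{1}$$
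This bounds $v(y)$ from below when $Ly\in V$. We will also see that $y$ has no poles outside a fixed finite set of divisors. Functions with bounded poles on a smooth projective variety form a finite-dimensional space, so this proves the proposition.

**Ordinary divisors.** These are all divisors except $t=\infty$ in a primitive link and $t=0,\infty$ in an exponential link. By simplicity, a uniformizer $\pi$ has $\pi'$ a unit. For a unit $u$,
$$(u\pi^n)^{(j)}\equiv n(n-1)\cdots(n-j+1)\,u\,(\pi')^j\pi^{n-j}\pmod{\pi^{n-j+1}}.$$
Put $N_D=\min_j(v(a_j)-j)$. The coefficient of $\pi^{n+N_D}$ in $L(u\pi^n)$ is $\bar u\,I(n)$, where $I$ is a nonzero polynomial over the residue field. Take $Z_D$ to be its set of integer roots.

At all but finitely many ordinary divisors, the $a_j$ and the elements of $V$ are regular and the leading coefficient of $L$ is a unit. There a pole of $y$ would give a pole of $Ly$, so $y$ is regular.

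At each remaining divisor, use the uniformizer $\tau=t^{\pm1}$. Multiply $L$ on the left by a power of $\tau$ so that
$$L=\sum_{i\ge0}\tau^iL_i,\qquad L_i\in k[\partial],\quad L_0\ne0.$$
We call $L_0$ the **leading operator**.

**Exponential links.** Each space $k\tau^n$ is $\partial$-stable. So (1) holds with $N_D=0$ and
$$Z_D=\{n:L_0\text{ has a nonzero solution in }k\tau^n\}.\tag{2}$$
Solutions for different $n$ are linearly independent over $C$, so $Z_D$ is finite.

**Primitive links.** Here $\tau'=-t'\tau^2$. Let $\lambda$ be a constant indeterminate and put $L^\lambda=\tau^{-\lambda}L\tau^\lambda$. Then
$$L^\lambda\Big(\sum_{j\ge0}y_j\tau^j\Big)=\sum_{m\ge0}\tau^m\Big(L_0y_m+\sum_{j<m}P_{mj}(\lambda)y_j\Big),\qquad P_{mj}\in k[\lambda][\partial].\tag{3}$$

Define finite-dimensional $C$-spaces $V_m\subset k$ recursively. Let $V_0$ be the kernel of $L_0$ in $k$. Let $V_m$ be the inverse image under $L_0$ of the $C$-span of all $\lambda$-coefficients of the elements $P_{mj}(\lambda)w$, for $j<m$ and $w\in V_j$.

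If the first $N+1$ coefficients of (3) vanish for some value $\lambda\in C$, then $y_m\in V_m$ for $m\le N$. These conditions therefore form a finite linear system $\Sigma_N$ over $C[\lambda]$ on $V_0\oplus\dots\oplus V_N$.

*Claim: for some $N$, every solution of $\Sigma_N$ over $C(\lambda)$ has $y_0=0$.*

Suppose not. The solution spaces are finite-dimensional, so their images under truncation stabilize. We obtain $y(\lambda)\in k(\lambda)[[\tau]]$ with nonzero constant term and $L^\lambda y(\lambda)=0$. Then the series $\tau^my(\lambda+m)$, for $m\in\mathbb Z$, are solutions of $L^\lambda$ with distinct valuations.

Every nonzero constant $c=c_m\tau^m+c_{m+1}\tau^{m+1}+\cdots$ of $k(\lambda)((\tau))$ has valuation $m=0$. Indeed, $c_m'=0$ and $c_{m+1}'=mc_mt'$. If $m\ne0$, specializing $\lambda$ gives $t'\in\partial k$, so $F$ would have a new constant.

Our infinitely many solutions are thus linearly independent over the constants. This is impossible, and the claim follows.

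Fix such an $N$. By linear algebra, $\Sigma_N$ forces $y_0=0$ for every integer value of $\lambda$ outside a finite set $Z_D$. This gives (1) with $N_D=N$. ∎

**Remark 5.2.** The bounds are computable provided that one can compute the sets (2) and the spaces $V_m$. In the primitive case, try $N=0,1,2,\dots$ until the claim holds.

## 6. Proof of Theorem B

**(a) implies (c).** Suppose $Lf=0$ with $0\ne L\in C[x][\partial]$, and let $L^*$ be the adjoint. Integration by parts shows that $L^*(P)f$ is the derivative of an element of $C[x][\partial]f$, for every $P\in C[x]$.

We have $L^*(x^n)=b(n)x^{n+d}+(\text{lower terms})$ for some integer $d$ and nonzero polynomial $b$. Hence
$$C[x]=L^*(C[x])+C[x]_{\le N}\tag{4}$$
for an $N$ computable from $L$. So the integrals $\int x^nf$ span a finite-dimensional space modulo $K$. By integration by parts, they generate the same field over $K$ as the iterated integrals.

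**(c) implies (b).** By the Kolchin–Ostrowski theorem [Ko], primitives of elements that are $C$-linearly independent modulo $\partial K$ are algebraically independent over $K$. So the $x^nf$ span a finite-dimensional subspace of $K/\partial K$.

**(b) implies (a).** Replacing each $K_j$ by $\overline{K_j(x)}$, we may assume $k_1=\overline{C(x)}$. We prove the following statement by induction on $i\ge1$.

> Let $M$ be a module over $k_i$ and let $f\in M$. If $\mathcal P=\{P\in C[x]:Pf\in\partial M\}$ is infinite-dimensional, then a nonzero element of $C(x)[\partial]$ annihilates $f$.

For $i=1$, the module and $f$ are defined over a finite extension of $C(x)$, and the conclusion is immediate.

Now let $M$ be a module over $k_{i+1}=\overline F$, where $F/k$ is the link over $k=k_i$. For $P\in\mathcal P$, choose $g_P$ with $\partial g_P=Pf$. Both $M$ and $f$ are defined over a finite extension of $F$. By taking traces, all $g_P$ can be chosen over that extension. Restricting scalars, we may assume that $M$ is a module over $F$.

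By Proposition 5.1, $f$ and all the $g_P$ lie in a finite-dimensional $k$-space $W$. Let $T$ be the torsion submodule of $M$ as a $k[\partial]$-module. The image of $k[\partial]W$ in $M/T$ is finitely generated and torsion-free. It is therefore free, since $k[\partial]$ is a left and right principal ideal domain.

If $f\notin T$, some coordinate $\Lambda\in k[\partial]$ of its image is nonzero. The equation $Pf=\partial g_P$ gives $P\Lambda\in\partial\cdot k[\partial]$, which says that $\Lambda^*(P)=0$. This cannot hold on the infinite-dimensional space $\mathcal P$.

So $f\in T$, and hence every $g_P\in T$. The module $k[\partial](W\cap T)$ is finite-dimensional over $k$ and contains $f$ and all the $g_P$. The induction hypothesis applies to it.

**The last assertion.** Choose a finitely generated differential field $F\ni x,f$ with $\overline F=K$, and a model containing $x$ and $f$. An integral that is elementary over $K$ is elementary over $F$. By Proposition 4.3, those $x^nf$ that have elementary integrals span a finite-dimensional space modulo $\partial F$. If there are infinitely many such $n$, then (b) holds. ∎

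## 7. Rigidity

A **type** is a triple $(\kappa,H,\omega)$ with the following properties:

- $\kappa$ is a function field in one variable over $C$;
- $H$ is a simple adjoint group with Lie algebra $\mathfrak h$;
- $\omega\in\mathfrak h\otimes\Omega_{\kappa/C}$, and $dy=\operatorname{ad}(\omega)y$ has Galois group $H$ over $\bar\kappa$.

Write $\operatorname{ad}\omega=B\,dZ$ with $Z\in\kappa\setminus C$. For a $C$-embedding $p:\kappa\to k$ into a differential field, the **pull-back** $N_p$ is the module of the system
$$y'=p(Z)'\,p(B)\,y.$$
Its Galois group is a subgroup of $H$. Call $N_p$ **full** if this group is $H$. A full pull-back is a simple module.

**Theorem 7.1.** *Let $k$ be algebraically closed, $E/k$ strongly normal, and $K=\overline E$. If $p:\kappa\to K$ satisfies $p(\kappa)\not\subset k$, then $N_p$ is full over $K$.*

*Proof.* Write $E=k(g)$ as in (G2). The Lie algebra $\mathfrak g$ of left-invariant vector fields on $G$ acts on $K$ by $k$-derivations. They commute with $\partial$ and span $\operatorname{Der}_kK$ over $K$.

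Suppose the Galois group $H'$ is a proper subgroup of $H$. By Chevalley's theorem, $H'$ is the stabilizer of a line in a representation of $H$. Projecting to an irreducible summand gives an irreducible representation $V$ with $\dim V>1$ and an $H'$-stable line.

Let $M=K\otimes V$ be the associated module. For $D\in\operatorname{Der}_CK$, define
$$\nabla_D=D-p(\omega)(D)\quad\text{on }M.$$
Then $\nabla_\partial$ is the module structure. This connection is flat because $\omega$ is a form on a curve. In particular, each $\nabla_\delta$ with $\delta\in\mathfrak g$ commutes with $\nabla_\partial$.

*Step 1: no nonzero proper $K$-subspace of $M$ is stable under all the $\nabla_\delta$.*

The element $z=p(Z)$ is transcendental over $k$. Complete it to a transcendence basis $z,z_2,\dots,z_d$ of $K/k$, and put $D=\partial/\partial z$. Then $K=\overline{C_1(z)}$, where $C_1=\overline{k(z_2,\dots,z_d)}$ is the field of $D$-constants.

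By (G1), the equation defining the type still has group $H$ over $(K,D)$. So $(M,\nabla_D)$ is simple. Since $D$ is a $K$-combination of elements of $\mathfrak g$, Step 1 follows.

*Step 2: $M$ is a trivial $\partial$-module.*

The $H'$-stable line gives a rank-one submodule $Q\subset M$. Let $M_1$ be the largest submodule all of whose composition factors are isomorphic to $Q$. Each $\nabla_\delta$ induces a $K$-linear map $M_1\to M/M_1$ commuting with $\partial$. Its image is zero by the maximality of $M_1$. So $M_1=M$ by Step 1.

Hence $Q^{\otimes\dim V}\cong\det M$ is trivial. As $K$ is algebraically closed, $Q$ is trivial. Thus $U=M^\partial$ is nonzero. It is $\mathfrak g$-stable, so Step 1 shows that $M=K\otimes_CU$ and that $U$ is an irreducible $\mathfrak g$-module.

*Step 3: the contradiction.*

By Lie's theorem, $U=\chi\otimes U_0$, where $\chi$ is a character of $\mathfrak g$ and $U_0$ is a representation of $\mathfrak g/\operatorname{rad}\mathfrak g$. The latter integrates to a representation $\rho$ of a finite cover $\tilde G$ of a semisimple quotient of $G$. The image of $g$ lifts to $\tilde g\in\tilde G(K)$, and
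$$\delta(\rho(\tilde g))=\rho(\tilde g)\,d\rho(\delta).$$
For $0\ne u\in U$, the vector $y=\rho(\tilde g)^{-1}u$ therefore satisfies $\nabla_\delta y=\chi(\delta)y$. The line $Ky$ contradicts Step 1. ∎

**Corollary 7.2.** *In a tower, a pull-back $N_p$ is full over the first $K_j$ that contains $p(\kappa)$. Over every later $K_j$ it is full or trivial. If it is full over $K_j$ and trivial over $K_{j+1}$, then $(K_j)_{N_p}\subset E_j$.*

*Proof.* The first statement is Theorem 7.1. If $N_p$ is full over $K_j$, the Galois correspondence in $E_j(K_j)_{N_p}$ shows that its group over $E_j$ is normal in $H$. So this group is $H$ or $1$. ∎

Call a step **(S°)** if $E_j$ is the Picard–Vessiot extension of a full pull-back over $K_j$.

**Lemma 7.3.** *Every special tower can be built from steps (P), (E), (W) and (S°).*

*Proof.* Consider a step (S), and let $\ell$ be the algebraic closure of $C(z)$. For the derivation $\partial/z'$, the extension $\ell(U)/\ell$ is Picard–Vessiot. Write it as $\ell(g)$, with connected group $G$.

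There is a quotient $G\to H_1\times\dots\times H_s$, with the $H_i$ simple adjoint, whose kernel has solvable identity component. The image $g_i$ of $g$ in $H_i$ is a fundamental matrix for a type defined over a finite extension of $C(z)$.

Adjoin the $g_i$ one at a time, taking algebraic closures. By Corollary 7.2, each adjunction is trivial or of kind (S°). The remaining Galois group of $U$ is connected and solvable, so steps (P) and (E) finish the construction. ∎

Such a description of a given special tower can be found by search. For instance, a step (S°) over $k$ is witnessed by:

- a simple adjoint group $H$ and an element $z\in k\setminus C$;
- a matrix $B\in\operatorname{ad}\mathfrak h\otimes\overline{C(z)}$;
- a point $g\in H(K)$ with $g'=z'Bg$ and $\operatorname{trdeg}k(g)/k=\dim H$.

These conditions are decidable. The projective links of Lemma 3.1 are then explicit flag varieties or elliptic curves, and the other links are again found by search.

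From now on, fix such a description and its refined chain. Also fix a finite list of types containing those used in the description. **All pull-backs below have types from this list.**

## 8. A class of equations preserved by descent

Call a module $M$ over an algebraically closed field $k$ **standard** if there is a finite direct sum $S$ of pull-backs over $k$ such that $M$ is triangular over $\overline{k_S}$. Equivalently, the kernel of
$$\operatorname{Gal}(M\oplus S)\to\operatorname{Gal}(S)$$
has solvable identity component. Over other fields, a module is standard if it is standard over the algebraic closure. An operator is standard if its module is.

Triangular modules are standard. The class is closed under subquotients, extensions, duals, tensor products, base change and conjugation by differential $C$-automorphisms. By (G1), for $M$ and $S$ as above:

$(*)$ *If $S$ is triangular over an algebraically closed differential extension of $k$, possibly with new constants, then so is $M$.*

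**Lemma 8.1.** *Let $F/k$ be a primitive or exponential link. If $L\in F[\partial]$ is standard, then its leading operators $L_0\in k[\partial]$ are standard.*

*Proof.* Embed $\overline F$ in the Puiseux field $\bigcup_ek((\tau^{1/e}))$. Let $S=\bigoplus N_p$ witness that $L$ is standard.

If the valuation is trivial on $p(\kappa)$, reduction gives an embedding $\bar p:\kappa\to k$. Let $\bar S$ be the sum of the resulting $N_{\bar p}$, and put
$$\tilde k=\overline{k_{\bar S}},\qquad\Omega=\bigcup_e\tilde k((\tau^{1/e})).$$
We claim that each $N_p$ is triangular over $\Omega$.

Suppose first that the valuation is nontrivial on $p(\kappa)$. It defines a place of $\kappa$, with a uniformizer $s$. Substitution extends $p$ to an embedding $\bigcup_eC((s^{1/e}))\to\Omega$ satisfying the chain rule. By the formal classification [PS, Ch. 3], every system over $\bigcup_eC((s^{1/e}))$ is triangular. So $N_p$ is triangular over $\Omega$.

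Otherwise, write $p(Z)=\bar p(Z)+\epsilon$ with $v(\epsilon)>0$. Uniqueness in Hensel's lemma gives
$$p(b)=\sum_{n\ge0}\bar p(d^nb/dZ^n)\,\epsilon^n/n!\qquad(b\in\kappa).$$
Define $B_0=1$ and $B_{n+1}=dB_n/dZ+B_nB$. Let $U_0$ be a fundamental matrix of $N_{\bar p}$ over $\tilde k$. Termwise differentiation shows that the Taylor series
$$\sum_{n\ge0}\bar p(B_n)\frac{\epsilon^n}{n!}\,U_0$$
is a fundamental matrix of $N_p$ over $\Omega$. This proves the claim.

By $(*)$, $L$ is a product of first-order operators over $\Omega$. Let $\mathcal O$ be the valuation ring of $\Omega$. Both $\mathcal O$ and its maximal ideal are $\partial$-stable, so reduction $\mathcal O[\partial]\to\tilde k[\partial]$ is a ring homomorphism.

Normalizing the factors from right to left, write $L=c\,L^{(1)}\cdots L^{(r)}$, where $c\in\Omega$ and each $L^{(i)}\in\mathcal O[\partial]$ has nonzero reduction. Since $\tilde k[\partial]$ is a domain, $c$ is a unit of $\mathcal O$. Reduction expresses $L_0$ as a product of operators of order at most one over $\tilde k$. ∎

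**Lemma 8.2.** *Let $F/k$ be a link of the fixed chain, and let $M$ be a standard module over $F$. Every finite-dimensional $\partial$-stable $k$-subspace $W\subset M$ is a standard module over $k$.*

*Proof.* The link lies in a strongly normal extension $E/k$ of one of two kinds. Either its group is commutative, or $E=k_{S_0}$ for a pull-back $S_0$ over $k$. Indeed, take $E=F$ unless the link is the flag variety of a step (S°), in which case take that step. Put $\mathcal K=\overline E$.

*The module $W_{\mathcal K}$ is standard.* Let $J$ be the kernel of $\mathcal K\otimes_kW\to\mathcal K\otimes_FM$. The differential $k$-automorphisms $\sigma$ of $\mathcal K$ have fixed field $k$. So $\bigcap_\sigma\sigma J$ is defined over $k$, and it is zero because $J\cap W=0$.

Hence $W_{\mathcal K}$ embeds in a finite sum of conjugates of $W_{\mathcal K}/J$. This quotient is a submodule of $M_{\mathcal K}$, so $W_{\mathcal K}$ is standard.

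*Descent to $k$.* Choose a witness $S_1\oplus S_2$ for $W_{\mathcal K}$. Here $S_1$ collects the $N_p$ with $p(\kappa)\subset k$, and $S_2$ collects the others. Work over $k^*=\overline{E\,k_{S_1}}$, and put
$$\Gamma=\operatorname{Gal}(W\oplus S_2),\qquad\Delta=\operatorname{Gal}(S_2).$$
Let $\Gamma_W$ and $\Gamma_S$ be the kernels of the actions of $\Gamma$ on $W$ and on $S_2$. Then $\Gamma_S$ has solvable identity component.

Apply Theorem 7.1 to the strongly normal extension $E\,k_{S_1\oplus W}$ of $k$. It shows that $\Gamma_W$ surjects onto the simple group of every summand of $S_2$. By (G3), $\Gamma_W$ surjects onto $\Delta$.

Thus $\Gamma=\Gamma_W\Gamma_S$, and the connected group $\Gamma/\Gamma_W$ is solvable. So $W$ is triangular over $k^*$.

If $E=k_{S_0}$, then $S_0\oplus S_1$ is a witness for $W$. If $E/k$ has commutative group, then the group of $W$ is already solvable over $\overline{k_{S_1}}$, and $S_1$ is a witness. ∎

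## 9. The algorithm

**Theorem 9.1.** *For each $i$, one can compute a composition series and a basis of $M^\partial$ for any given standard module $M$ over $k_i$.*

*Proof.* For $k_0=C$ this is linear algebra. Assume the theorem for $k_0,\dots,k_i$. Write $k=k_i$ and $F=F_i$, so that $k_{i+1}=\overline F$.

**Step 1: computing $M^\partial$ for a standard module over $F$.**

A cyclic vector gives a standard scalar operator $L$. By Lemma 8.1, its leading operators are standard. We verify the two conditions of Remark 5.2.

Computing $V_m$ means solving a system $L_0y=\sum c_jb_j$, $c_j'=0$ over $k$. This system is an extension of a trivial module by a standard one. So it is standard, and the induction hypothesis applies.

For the set (2), compute a composition series of the module of $L_0$. If $n\in Z_D$, then $k\tau^n$ is isomorphic to a rank-one factor $ke$, say with $\partial e=ae$. This means that $a-n\tau'/\tau$ is a logarithmic derivative in $k$.

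For each $a$ there is at most one such $n$, since the link has no new constants. Proposition 4.3(2) finds it by linear algebra over $\mathbb Q$. We obtain a finite set containing $Z_D$, which suffices for (1).

We can therefore compute a finite-dimensional $k$-space $W$ with $M^\partial\subset W\subset M$. Repeatedly replace $W$ by the kernel of the $k$-linear map $W\to M/W$ induced by $\partial$. This terminates with a $\partial$-stable space containing $M^\partial$. By Lemma 8.2 it is standard, so the induction hypothesis computes $W^\partial=M^\partial$.

The same computation works over any finite extension $F^*/F$, by restriction of scalars. Over $\overline F$ the restricted module is a sum of conjugates of $M$, so it is standard.

**Step 2: deciding whether a pull-back over $\overline F$ is full.**

Let $K_m$ be the first field of the tower that contains $\overline F$. By Lemma 3.1, it is reached from $\overline F$ by primitive and exponential links. Such links cannot change a simple Galois group, and they can trivialize only solvable ones.

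By Corollary 7.2, there are thus two possibilities. Either $N_p$ is full over both $\overline F$ and $K_m$, or it is triangular over $\overline F$ and trivial over $K_m$.

In the second case, $N_p$ is full over some $K_j$ with $j<m$, and $(K_j)_{N_p}\subset E_j$. The group of $E_j/K_j$ then has a simple quotient. So this step is (S°), defined by some $N_q$. A surjection between simple adjoint groups is an isomorphism and identifies their adjoint representations. Hence $N_p\cong N_q$ over $K_j$. Conversely, such an isomorphism makes $N_p$ trivial over $K_m$.

Each such $K_j$ occurs among $k_0,\dots,k_i$. Since $N_q$ is simple, we can test for an isomorphism by comparing ranks and computing $\operatorname{Hom}(N_q,N_p)^\partial$.

**Step 3: composition series over $\overline F$.**

Given $M$, search for the following data:

- a finite extension $F^*/F$, and a filtration of $M$ defined over $F^*$;
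- a sum $S$ of pull-backs, each defined over $F^*$ and full over $\overline F$;
- for each quotient $Q$ of the filtration, an embedding over $F^*$ of $\operatorname{End}(Q)$ in a finite sum of tensor powers of $S$.

Require also that $\dim_C\operatorname{End}(Q)^\partial=1$ over $F^*$ for each $Q$. By Steps 1 and 2, all these conditions are decidable.

*The data certify a composition series.* By (G3), the group of $S$ over $F^*$ is connected and semisimple. So $\operatorname{End}(Q)$ is semisimple over $\overline F$ and gains no horizontal vectors there.

The unipotent radical of $\operatorname{Gal}(Q)$ therefore acts trivially on $\operatorname{End}(Q)$. It acts on $Q$ by unipotent scalars, so it is trivial. Thus $Q$ is semisimple over $\overline F$ and has only scalar endomorphisms. It is therefore simple.

*The data exist.* Choose a witness $S$ for $M$. By Step 2 and $(*)$, its summands that are not full may be discarded.

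Let $Q$ be a composition factor of $M$. The group $\Gamma=\operatorname{Gal}(Q\oplus S)$ is connected and reductive. The kernel of $\Gamma\to\operatorname{Gal}(S)$ is normal with solvable identity component, so it is central and acts on $Q$ by scalars.

Hence $\operatorname{End}(Q)$ is a representation of the semisimple group $\operatorname{Gal}(S)$. It embeds in a sum of tensor powers of the faithful self-dual representation $S$. All these data are defined over some finite extension $F^*$.

**Step 4: computing $M^\partial$ over $\overline F$.**

Use Proposition 4.3(2) to determine which rank-one composition factors are trivial over $\overline F$. Enlarge $F^*$ so that they are trivial over $F^*$.

The horizontal vectors over $\overline F$ span a submodule $M_0$. It is stable under $\operatorname{Gal}(\overline F/F^*)$, so it is defined over $F^*$. Its differential Galois group over $F^*$ is finite, so it is semisimple.

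Its simple summands occur among the absolutely simple factors of Step 3. They become trivial over $\overline F$, so they have rank one and are trivial over $F^*$. Thus all horizontal vectors are defined over $F^*$, and Step 1 computes them. ∎

**Proof of Theorem A.** The system $y'+ay=\sum c_if_i$, $c_i'=0$ is triangular. Theorem 9.1 computes its solutions with $y\in K$. Express the finitely many resulting $y$ in an $F$-linearly independent family containing $1$. The condition $y\in F$ then becomes a finite set of $C$-linear conditions. This proves (2).

For (1), compute a model containing the $f_i$, and units $u_j$ as in Lemma 4.2. By Proposition 4.3, the elementary integrals are given by the solutions of
$$y'=\sum_ic_if_i-\sum_jd_j\frac{u_j'}{u_j},\qquad y\in F,\quad c_i,d_j\in C.$$
Part (2) computes these. The corresponding integral is $y+\sum d_j\log u_j$. ∎

**Proof of Theorem C.** By integration by parts, $f$ is $n$-integrable exactly when $f,xf,\dots,x^{n-1}f$ are all integrable [Ch, Lemma 2.10]. This holds for both notions of integrability. Theorem B therefore shows that a stable $f$ is D-finite.

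Run two procedures in parallel. The first uses Theorem A to test $x^jf$ for $j=0,1,2,\dots$, and stops at the first failure. The second searches for $0\ne L\in C[x][\partial]$ with $Lf=0$. By Theorem B, at least one of them stops.

If the first stops at $j$, the supremum is $j$. If the second stops, compute $N$ as in (4). Since $L^*(P)f\in\partial F$ for every $P$, it suffices to test $j\le N$. The supremum is the first $j$ that fails, or $\infty$ if none does. ∎

## 10. Constructing the input

Theorem 9.1 also constructs the differential fields from their defining equations.

**Proposition 10.1.** *Given a presented special tower $k$ and the equation of a step (P), (E) or (S) over $k$, one can compute a presentation of the resulting tower.*

*Proof.* For (P) and (E), use Theorem 9.1 to decide whether the equation has a solution in $k$, required to be nonzero in case (E). If it has none, adjoining a transcendental solution introduces no new constants.

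For a pull-back $N_p$, add its type to the list. By Corollary 7.2, $N_p$ is trivial or full, and computing $N_p^\partial$ decides which. If it is full, its Picard–Vessiot extension is the function field $k(H)$, with the derivation given by the equation.

For a general step (S), compute the Galois group $G$ of $dU/dZ=AU$ by Hrushovski's algorithm [Hr], [Fe]. Search for a prime differential ideal of dimension $\dim G$ in $C(Z)[X,1/\det X]$. Every maximal differential ideal is prime of this dimension, so the ideal found is a maximal differential ideal. It presents the Picard–Vessiot field.

By the proof of Lemma 7.3, the algebraic closure of this field is reached from $\overline{C(Z)}$ by steps (S°), (P) and (E). Find them by search, and perform them successively over $k$ with $Z\mapsto z$. At each stage the embedding extends, by uniqueness of Picard–Vessiot extensions. ∎

As with the Risch algorithm, matching this abstract field to particular analytic branches requires knowing the algebraic relations among the constants involved. That arithmetic question is not addressed here.
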